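# A short proof of the existence of special Lagrangians with prescribed conical singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimler and Gaia proved that finitely many regular special Lagrangian cones in $\mathbb C^m$, with consecutive cones sharing a tangent plane, are the singularity models of a connected special Lagrangian with boundary. We give a short, self-contained proof. Instead of shrinking the bridges between the cones, we keep one Lagrangian fixed and truncate its angle. The analysis then concerns one Laplacian on one manifold, with no boundary conditions. The proof also removes the tangent plane hypothesis.

## 1. Introduction

On $\mathbb C^m$ let $\langle\cdot,\cdot\rangle$ be the real inner product, $\omega(a,b)=\langle ia,b\rangle$, and $\Omega=dz_1\wedge\dots\wedge dz_m$. The *angle* $\theta$ of an oriented Lagrangian immersion $X$ is defined by $X^*\Omega=e^{i\theta}\,\mathrm{vol}$. The immersion is *special Lagrangian* if $\theta$ is constant.

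A *regular cone* with vertex $p$ is a set $C=\{p+r\sigma: r>0,\ \sigma\in\Sigma\}$. Its link $\Sigma\subset S^{2m-1}$ is a closed embedded submanifold, possibly disconnected. The truncated cone $C(R)$ is the part where $0<r\le R$. A *Weinstein map* of a Lagrangian cone is a symplectomorphism from a neighbourhood $\{|\xi|<cr\}$ of the zero section of $T^*C$ onto a neighbourhood of $C$. It is required to be the identity on $C$ and to commute with dilations.

### Previous results

Caffarelli, Hardt and Simon [CHS] perturbed a single truncated minimal cone while keeping its singularity. Smale [S1, S2] joined minimal cones by thin bridges. Joyce [J] developed the theory of conical singularities of special Lagrangians, and Pacini [P] constructed examples with several singularities from stable cones. The best previous result for general cones is the following, and I know of no proof other than the original one.

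**Theorem (Dimler–Gaia [DG, Theorem 1]).** *Consider $N$ truncated regular special Lagrangian cones in $\mathbb C^m$ with distinct vertices. Suppose that any two consecutive cones are tangent, each along a ray, to a common affine Lagrangian plane. Then there is a connected special Lagrangian with boundary having $N$ isolated conical singularities modeled on these cones.*

They also note that it can be chosen embedded if the truncated cones are disjoint.

### The result

We assume $m\ge2$, since for $m=1$ the cones above lie in one line and there is nothing to prove.

**Theorem 1.** *Let $C_1,\dots,C_N\subset\mathbb C^m$ be regular special Lagrangian cones with distinct vertices $p_1,\dots,p_N$, whose angles agree modulo $\pi$. Let $R_1,\dots,R_N>0$, $\nu>2$ and $\eta>0$. There are a smooth $m$-manifold with boundary $S$ and a smooth special Lagrangian immersion $Y:S\to\mathbb C^m$ with the following properties.*

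* *(a) The interior of $S$ contains disjoint copies of the $C_j(R_j)$. The space $\hat S$ obtained by adding their vertices is compact and connected.*
* *(b) On $C_j(R_j)$ we have $Y(x)=\Psi_j(x,du_j(x))$. Here $\Psi_j$ is a Weinstein map of $C_j$, the function $u_j$ is smooth, and $|\nabla^ku_j|\le\eta\, r^{\nu-k}$ for $k=0,1,2$.*
* *(c) If the closures of the $C_j(R_j)$ in $\mathbb C^m$ are disjoint, then $Y$ extends to an embedding of $\hat S$.*

Property (b) says that the singularity at $p_j$ is modeled on $C_j$ in the sense of [DG]. Two special Lagrangian cones with a common tangent plane have the same angle modulo $\pi$. So Theorem 1 contains the Dimler–Gaia theorem, including embeddedness. It also covers cones of equal angle in arbitrary position, which the flat bridges of [DG] cannot in general connect. By decreasing the $R_j$ one always obtains an embedded example.

Section 5 recovers the corollary of [DG] on viscosity solutions. Their further statements about prescribing boundary data are neither used nor reproved here.

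### What makes the proof shorter

Following Smale, [DG] solves a boundary value problem on a family of domains whose bridges have width $\varepsilon\to0$. This requires boundary Schauder estimates with explicit dependence on $\varepsilon$, Smale's uniform weighted estimates, and the convergence of cokernels. It also uses cubic vanishing of the angle on the bridges and a fixed point argument that balances three norms.

We fix one Lagrangian $L$ whose angle $\theta$ vanishes on the cones and on arcs joining them. The angle need not be small, but its truncation
$$\max\{-\varepsilon,\min\{\theta,\varepsilon\}\}$$
is small in $C^{0,1/2}$. We subtract this truncation from the angle by a contraction argument on the fixed manifold $L$. The result is special Lagrangian near the cones and arcs, where $|\theta|<\varepsilon$, and we discard the rest. The bridges become thin only in this last step, so no estimate on a thin domain is needed.

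### Tools and credit

Beyond basic functional analysis and differential topology, we use two classical facts about smooth Riemannian manifolds.

**(E) Interior regularity** [GT, Chapters 6, 8, 17]. Let $V\Subset V'$ be relatively compact open sets, and let $w\in L^2(V')$ satisfy $\Delta w=f$ in distributions. Then, for $0<\alpha<1$,
$$\|w\|_{H^2(V)}\le c\big(\|f\|_{L^2(V')}+\|w\|_{L^2(V')}\big),\qquad \|w\|_{C^{2,\alpha}(V)}\le c\big(\|f\|_{C^{0,\alpha}(V')}+\|w\|_{L^2(V')}\big).$$
Also, a $C^{2,\alpha}$ solution of a smooth nonlinear elliptic equation of second order is smooth.

**(U) Unique continuation** [A]. A harmonic function on a connected manifold that vanishes on a nonempty open set is zero.

Several ingredients have well-known sources. Deriving solvability from unique continuation by duality goes back to Malgrange [M] and Lax [La]. Inequality (6) below is a weighted Rellich inequality, as in [CM]. Cutting off an error before inverting is a familiar device in local existence proofs. Attaching arcs and then approximating is standard in the Mergelyan theory of minimal surfaces [AL]. Equivariant Weinstein maps appear in [J], and we flatten the cones at the ends of the strips as in [DG, §4.1]. No result of these papers is assumed.

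## 2. Lagrangian graphs

For smooth maps $P,W$ from a manifold to $\mathbb C^m$, expanding both sides gives
$$(P+W)^*\omega=P^*\omega+d\beta,\qquad \beta=\omega\big(W,\,dP+\tfrac12dW\big).\tag{1}$$
This identity supplies both the Weinstein maps and the bridges.

Let $X:L\to\mathbb C^m$ be a smooth oriented Lagrangian immersion with angle $\theta$ and second fundamental form $\mathrm{II}$. Give $L$ the induced metric and regard $T_xL$ as a subspace of $\mathbb C^m$. Apply (1) on $TL$ with $P(x,v)=X(x)$ and $W(x,v)=iv$. Since $iv$ is normal to $L$,
$$\beta(\dot x,\dot v)=-\langle v,\dot x\rangle+\tfrac12\langle iv,\dot v\rangle=-\Phi_x(v)(\dot x),\qquad \Phi_x(v):=\langle v,\cdot\rangle-\tfrac12\langle iv,\mathrm{II}(v,\cdot)\rangle .$$
The map $\Phi_x:T_xL\to T_x^*L$ is the metric isomorphism plus a quadratic term. So it has a smooth local inverse $\Phi_x^{-1}(\xi)=\xi^\sharp+O(|\mathrm{II}_x||\xi|^2)$, defined for $|\mathrm{II}_x||\xi|<1/4$. Put
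$$\Psi(x,\xi)=X(x)+i\,\Phi_x^{-1}(\xi),\qquad X_u(x)=\Psi(x,du(x)).$$
By (1), $\Psi^*\omega=-d\lambda$, where $\lambda$ is the tautological form of $T^*L$. Hence $X_u$ is a Lagrangian immersion whenever $u\in C^2$ and $|\mathrm{II}||du|<1/4$.

On a regular cone with vertex $0$ we have $\mathrm{II}_{sx}=s^{-1}\mathrm{II}_x$, so $\Psi(sx,s\xi)=s\Psi(x,\xi)$. Being a fibrewise reparametrization of the normal exponential map, $\Psi$ is then a Weinstein map. Moreover,
$$X_u(sx)=sX_{u_s}(x),\qquad u_s:=s^{-2}u(s\,\cdot).\tag{2}$$

For small $(du,\nabla du)$, the angle $\Theta(u)=\theta+\operatorname{Arg}(X_u^*\Omega/X^*\Omega)$ of $X_u$ is a smooth function of $(x,du,\nabla du)$. An orthonormal basis $e_1,\dots,e_m$ of $T_xL$ is a unitary basis of $\mathbb C^m$, and $\frac{d}{dt}\big|_{0}X_{tu}=i\nabla u$. Differentiating the complex determinant gives
$$\frac{d}{dt}\Big|_{0}\Theta(tu)=\sum_k\langle \partial_{e_k}(i\nabla u),ie_k\rangle=\Delta u .$$
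Therefore
$$\Theta(u)=\theta+\Delta u+Q(u),\tag{3}$$
where $Q(u)$ is a smooth function of $(x,du,\nabla du)$ that vanishes together with its first derivatives at $(x,0,0)$.

## 3. Truncating the angle

Let $X:L\to\mathbb C^m$ be as above, with $L$ without boundary and $\theta$ real-valued. Assume that $L$ contains disjoint closed copies of the $C_j(R_j)$, on which $X$ is the inclusion. Let $Z$ be their union.

For $Z\subset K\subset L$, write $\hat K$ for $K$ with the vertices added, and set $X(p_j)=X_u(p_j)=p_j$. Fix a bounded smooth function $\rho>0$ on $L$ with $\rho=r$ on $Z$.

**Proposition 2.** *Suppose that $Z\subset K\subset L$, that $\hat K$ is compact, that $K$ contains no component of $L$, and that $\theta=0$ on $K$. For any $\nu>2$ and $\eta>0$ there is $u\in C^2(L)$, with $X_u$ defined on all of $L$, such that:*

* *(i) on a neighbourhood of $K$, $u$ is smooth and $X_u$ has angle zero;*
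* *(ii) $|\nabla^ku|\le\eta\rho^{\nu-k}$ for $k=0,1,2$, and $|X_u-X|+\rho\,|dX_u-dX|\le\eta\rho^{\nu-1}$;*
* *(iii) if $X$ is injective on $\hat K$, then $X_u$ is injective on a neighbourhood of $\hat K$ in $\hat L$.*

**Proof.** Let $\Sigma$ be the disjoint union of the links. Since $\rho$ is bounded, we may increase $\nu$, and so we assume
$$\kappa:=\operatorname{dist}\big(\nu(\nu+m-2),\ \operatorname{spec}(-\Delta_\Sigma)\big)>0 .$$
Choose an open set $D\supset K$ whose closure $\bar D$ in $L$ contains no component of $L$ and becomes compact when the vertices are added. Choose a smooth $\zeta:L\to[0,1]$, supported in $D$, that equals $1$ on an open set $D_1\supset K$.

Fix $r_0>0$ with $4r_0<\min R_j$, and put
$$A=Z\cap\{r_0\le r\le2r_0\},\qquad L_0=L\setminus(Z\cap\{r<r_0\}).$$
The set $\bar D\cap L_0$ is compact. For functions on $L$ that vanish outside $\bar D$, define
$$\|u\|_{k,\mu}=\|u\|_{C^{k,1/2}(L_0)}+\sup_{0<s\le1}s^{-\mu}\|u(s\,\cdot)\|_{C^{k,1/2}(A)},$$
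where each cone is dilated about its own vertex. Let $\mathcal E$ and $\mathcal F$ be the Banach spaces of such functions with norms $\|\cdot\|_{2,\nu}$ and $\|\cdot\|_{0,2\nu-4}$ respectively. These data stay fixed, and the constants $c$ depend only on them.

**Step 1: the remainder is quadratic.** For small $u,v\in\mathcal E$, the maps $X_u,X_v$ are defined, because $|\mathrm{II}|\le c/\rho$ on $\bar D$. We claim that
$$|X_u-X|+\rho\,|dX_u-dX|\le c\|u\|_{\mathcal E}\,\rho^{\nu-1},\tag{4}$$
$$\|Q(u)-Q(v)\|_{\mathcal F}\le c\big(\|u\|_{\mathcal E}+\|v\|_{\mathcal E}\big)\|u-v\|_{\mathcal E}.\tag{5}$$
On the compact sets $\bar D\cap L_0$ and $A$, the unweighted versions follow from Taylor's formula, since $C^{0,1/2}$ is an algebra. Apply them on $A$ to $u_s$ and $v_s$, noting that $\|u_s\|_{C^{2,1/2}(A)}\le s^{\nu-2}\|u\|_{\mathcal E}$. By (2) we have $Q(u)(s\,\cdot)=Q(u_s)$, and (4) and (5) follow.

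**Step 2: an $L^2$ inequality.** Put $b=\nu+m/2$, and let $\|\cdot\|$ denote the $L^2$ norm. We first show that every smooth compactly supported $\phi$ on a cone $C_j$ satisfies
$$\kappa\|r^{b-2}\phi\|\le\|r^b\Delta\phi\|.\tag{6}$$
Set $t=\log r$ and $\psi=r^{\nu+m-2}\phi$. The two norms in (6) are the $L^2(dt\,d\sigma)$ norms of $\psi$ and of
$$(\partial_t-\nu)(\partial_t-\nu-m+2)\psi+\Delta_\Sigma\psi .$$
On the eigenspace where $-\Delta_\Sigma=\mu\ge0$, this operator factors as $(\partial_t-a_1)(\partial_t-a_2)$. The numbers $a_1,a_2$ are real, and $|a_1a_2|=|\nu(\nu+m-2)-\mu|\ge\kappa$. For real $a$ and $g\in C_c^\infty(\mathbb R)$,
$$\|g'-ag\|^2=\|g'\|^2+a^2\|g\|^2\ge a^2\|g\|^2 .$$
Applying this twice and summing over the eigenspaces proves (6).

Next we claim that
$$\|\rho^{b-2}\phi\|\le c\|\rho^b\Delta\phi\|\qquad\text{for all }\phi\in C_c^\infty(D).\tag{7}$$
If not, there are $\phi_n\in C_c^\infty(D)$ with $\|\rho^{b-2}\phi_n\|=1$ and $\|\rho^b\Delta\phi_n\|\to0$. Extend them by zero to $L$. By (E) and Rellich's compactness theorem, a subsequence converges in $H^1_{\rm loc}(L)$ to a harmonic function. The limit vanishes on the open set $L\setminus\bar D$, which meets every component of $L$. By (U), the limit is zero.

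Let $\chi$ be a smooth cutoff supported in $Z\cap\{r\le2r_0\}$ and equal to $1$ on $Z\cap\{r\le r_0\}$. The functions $(1-\chi)\phi_n$ are supported in a fixed compact set, so $\|\rho^{b-2}(1-\chi)\phi_n\|\to0$. Since $\nabla\chi$ has compact support, (6) gives
$$\kappa\|\rho^{b-2}\chi\phi_n\|\le\big\|\rho^b\big(\chi\Delta\phi_n+2\langle\nabla\chi,\nabla\phi_n\rangle+\phi_n\Delta\chi\big)\big\|\to0 .$$
This contradicts the normalization and proves (7).

**Step 3: there is a bounded linear map $G:\mathcal F\to\mathcal E$ with $\Delta Gf=f$ on $D_1$.** For $f\in\mathcal F$ we have $\|\rho^{2-b}f\|\le c\|f\|_{\mathcal F}$, because $\int_0^1r^{2\nu-5}dr<\infty$. By (7), the functional
$$\rho^b\Delta\phi\longmapsto\int f\phi,\qquad\phi\in C_c^\infty(D),$$
is well defined on a subspace of $L^2(D)$ and has norm at most $c\|f\|_{\mathcal F}$. Let $g$ be its Riesz representative in the closure of that subspace, and put $w=\rho^bg$. Then $w$ depends linearly on $f$, solves $\Delta w=f$ in distributions on $D$, and satisfies $\|\rho^{-b}w\|\le c\|f\|_{\mathcal F}$.

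On the larger annuli $A'=Z\cap\{r_0/2<r<4r_0\}$, for $0<s\le1$, the function $\tilde w=s^{-\nu}w(s\,\cdot)$ satisfies
$$\|\tilde w\|_{L^2(A')}\le c\|\rho^{-b}w\|,\qquad \|\Delta\tilde w\|_{C^{0,1/2}(A')}=s^{2-\nu}\|f(s\,\cdot)\|_{C^{0,1/2}(A')}\le c\,s^{\nu-2}\|f\|_{\mathcal F}.$$
So (E) gives $\|\tilde w\|_{C^{2,1/2}(A)}\le c\|f\|_{\mathcal F}$, uniformly in $s$. It gives the same bound for $w$ near the compact subset $\operatorname{supp}\zeta\cap L_0$ of $D$. Thus $Gf=\zeta w$ has the required properties.

**Step 4: truncation.** For $0<\varepsilon<1$ put
$$\theta_\varepsilon=\zeta\cdot\max\{-\varepsilon,\min\{\theta,\varepsilon\}\}.$$
These functions vanish on $Z$, so they are supported in a fixed compact set. They are bounded by $\varepsilon$ and are Lipschitz uniformly in $\varepsilon$. Hence, for points $x,y$ at distance $d$,
$$|\theta_\varepsilon(x)-\theta_\varepsilon(y)|\le\min\{2\varepsilon,cd\}\le(2c\,\varepsilon d)^{1/2}.$$
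It follows that $\|\theta_\varepsilon\|_{\mathcal F}\le c_1\varepsilon^{1/2}$, with $c_1$ independent of $\varepsilon$.

By (5), for small $\varepsilon$ the map
$$f\longmapsto-\theta_\varepsilon-Q(Gf)$$
is a contraction of the closed ball of radius $2c_1\varepsilon^{1/2}$ in $\mathcal F$ into itself. Let $f$ be its fixed point and put $u=Gf$. Then $\|u\|_{\mathcal E}\le c\,\varepsilon^{1/2}$, which together with (4) gives (ii) for small $\varepsilon$.

On the open neighbourhood $D_1\cap\{|\theta|<\varepsilon\}$ of $K$, equation (3) gives
$$\Theta(u)=\theta+f+Q(u)=\theta-\theta_\varepsilon=0 .$$
This equation is elliptic at $u$, because its principal coefficients differ from those of $\Delta$ by $O(\|u\|_{\mathcal E})$. So $u$ is smooth there by (E), which proves (i).

**Step 5: injectivity.** Suppose that $X$ is injective on $\hat K$. There is $c_0>0$ such that, for $x,y\in K$,
$$|X(x)-X(y)|\le c_0\big(\rho(x)+\rho(y)\big)\quad\Longrightarrow\quad\operatorname{dist}_L(x,y)\le2|X(x)-X(y)|.\tag{8}$$
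Otherwise take counterexamples $x_n,y_n$ with $c_0\to0$. By compactness and injectivity, along a subsequence both converge to the same point of $\hat K$. This point cannot lie in $L$, since $X$ is an isometric immersion. If it is a vertex $p_j$, dilate by $1/\rho(x_n)$. The pairs then subconverge to a single point of the embedded cone $C_j$, which is impossible for the same reason.

Let $W=X_u-X$. For pairs satisfying the hypothesis of (8), use the bound on $dW$ in (4). For all other pairs, use the bound on $W$. In both cases
$$|W(x)-W(y)|\le c\|u\|_{\mathcal E}\,|X(x)-X(y)|,$$
and by continuity this holds on $\hat K$. So $X_u$ is injective on $\hat K$ for small $\varepsilon$.

The map $X_u$ is also locally injective on $\hat L$, since it is an immersion on $L$ and $\hat K$ contains a neighbourhood of each vertex. A continuous, locally injective map that is injective on a compact set is injective on a neighbourhood of that set. This proves (iii). ∎

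## 4. Proof of Theorem 1

After reversing some orientations and applying a unitary rotation, we may assume that all the cones have angle zero. It remains to join them by Lagrangian strips whose angle vanishes along the central arc.

**Arcs.** Fix a small $\tau>0$. For each $j<N$, choose a smooth unit-speed arc $\gamma:[0,\ell]\to\mathbb C^m$ from $\partial C_j(R_j)$ to $\partial C_{j+1}(R_{j+1})$. We require it to run outwards along a ray of $C_j$ for $t\le4\tau$, and inwards along a ray of $C_{j+1}$ for $t\ge\ell-4\tau$. Choose all the endpoints distinct.

In case (c), general position lets us take the arcs embedded, pairwise disjoint, and meeting the closed truncated cones only at their endpoints. This uses only $1+m<2m$.

**Frames.** Let $e_m$ be the last standard basis vector. An oriented orthonormal basis of a Lagrangian plane of angle zero forms the columns of a matrix in $SU(m)$. At each end of $\gamma$, choose such a basis of the cone's tangent plane with last vector $\gamma'$.

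The bundle $SU(m)\to S^{2m-1}$, $U\mapsto Ue_m$, has connected fibre $SU(m-1)$. So the two matrices are joined by a smooth path $U(t)\in SU(m)$ with $U(t)e_m=\gamma'(t)$. We take $U$ constant for $t\le3\tau$ and for $t\ge\ell-3\tau$.

**Strips.** For $y$ in a small open ball $B\subset\mathbb R^{m-1}$ about $0$, put
$$F(y,t)=\gamma(t)+U(t)z,\qquad z=\big(y,\ i\,h(y,t)\big),$$
with a real function $h$ to be chosen. Apply (1) with $P=\gamma$ and $W=Uz$. We have $\omega(Uz,\gamma')=\omega(z,e_m)=-h$. Also $\omega(z,dz)=0$, because $z$ takes values in the Lagrangian plane $\mathbb R^{m-1}\times i\mathbb R$. Hence
$$\beta=\big(\tfrac12\omega(Uz,U'z)-h\big)\,dt .$$
The term $\frac12\omega(Uz,U'z)$ is a quadratic form in $(y,h)$. By the implicit function theorem, $\beta=0$ has a smooth solution $h=O(|y|^2)$, which vanishes wherever $U'=0$.

With this choice $F^*\omega=0$ and $dF(0,t)=U(t)|_{\mathbb R^m}$. So for small $B$, the map $F$ is a Lagrangian immersion with angle zero on the axis $y=0$.

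**Attaching the ends.** For $t\le3\tau$ the strip is flat, and $(y,t)$ are Euclidean coordinates on the plane tangent to $C_j$ along the ray. Near this segment of the axis, $C_j$ is a Lagrangian graph $x\mapsto x+i\nabla w(x)$ over that plane. On the segment $\nabla w$ and $\nabla^2w$ vanish, and we normalize $w=0$ there.

Replace this part of $F$ by $x\mapsto x+i\nabla(\chi w)(x)$, where $\chi=\chi(t)$ equals $1$ for $t\le2\tau$ and $0$ near $t=3\tau$. The new strip is Lagrangian. It has the same points and tangent planes along the axis, since the 2-jet of $\chi w$ vanishes there. For $0<t<2\tau$ it parametrizes an open subset of $C_j$, preserving orientation. Do the same at the other end.

Now take the disjoint union of the open cones $C_j\cap\{r<R_j+\tau\}$. Glue the open strips $B\times(0,\ell)$ to it using these parametrizations of their ends, with $B$ small enough that different ends do not overlap in any cone. On an initial end we have $r\ge R_j+t$, so the overlap lies in $t<\tau$, and similarly at a final end. The result is therefore a Hausdorff oriented manifold $L$ in which $Z=\bigsqcup C_j(R_j)$ is closed.

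This manifold comes with a Lagrangian immersion $X$. For small $B$, the function $e^{i\theta}$ is everywhere close to $1$, and we take the principal value of $\theta$.

**Conclusion.** Let $K$ be the union of $Z$ and the axes of the strips. Then $\hat K$ is compact and connected, and $\theta=0$ on $K$. Every component of $L$ has points outside $K$, in a collar $R_j<r<R_j+\tau$. In case (c), $X$ is injective on $\hat K$.

Proposition 2 gives $u$ and an open set $O\supset K$ on which $X_u$ is a smooth special Lagrangian immersion. In case (c) we may assume that $X_u$ is injective on $\hat O$.

Choose a smooth function $\varphi:L\to[0,1]$, equal to $1$ near $K$, whose support lies in $O$ and becomes compact when the vertices are added. Let $a\in(0,1)$ be a regular value. Let $\hat S$ be the component of $\{\varphi\ge a\}\cup\{p_1,\dots,p_N\}$ that contains $\hat K$. Then $S=\hat S\cap L$ is a smooth manifold with boundary, and $Y=X_u|_S$ satisfies (a) and (c). Property (b) follows from Section 2 and Proposition 2(ii). ∎

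## 5. The graphical case

This section is not needed for Theorem 1. For a symmetric matrix $M$, write $\vartheta(M)=\sum_k\arctan\lambda_k(M)$.

**Corollary 3.** *Let $w_0$ be positively 2-homogeneous on $\mathbb R^m$. Suppose that, away from $0$, it is smooth and satisfies $\vartheta(D^2w_0)=0$. Let $x_1,\dots,x_N\in\mathbb R^m$ be distinct and let $\nu>2$. Then there are a bounded connected smooth domain $V$ containing these points and a viscosity solution $w\in C^{1,1}(\bar V)$ of $\vartheta(D^2w)=0$. It is smooth on $\bar V\setminus\{x_1,\dots,x_N\}$, and near each $x_j$,*
$$w(x)=w_0(x-x_j)+(\text{an affine function})+O(|x-x_j|^\nu).$$

Bhattacharya, Orriols and Skorobogatova [BOS, Theorem 1.4] found such a $w_0$ on $\mathbb R^5$ that is not $C^2$. With this choice, Corollary 3 gives [DG, Corollary 1], with the singular points prescribed arbitrarily.

**Proof.** Fix a unit vector $e$ and let $q(x)=\frac12D^2w_0(e)(x,x)$. By homogeneity, the 2-jet of $w_0-q$ vanishes along the ray through $e$. Choose $R$ so that the balls $\bar B_{2R}(x_j)$ are disjoint. Choose $\chi\in C_c^\infty(B_{2R}(0))$ equal to $1$ near $\bar B_R(0)$, and put
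$$w_1(x)=q(x)+\sum_j\big(\chi\cdot(w_0-q)\big)(x-x_j).$$
On $L=\mathbb R^m\setminus\{x_1,\dots,x_N\}$, the Lagrangian $X(x)=x+i\nabla w_1(x)$ has angle $\theta=\vartheta(D^2w_1)$. Over $B_R(x_j)$ it agrees with a translate of the cone $\operatorname{graph}\nabla w_0$.

Let $\hat K$ be the union of the balls $\bar B_R(x_j)$, the segments $[x_j,x_j+2Re]$, and a large closed ball with the $B_{2R}(x_j)$ removed. This set is compact and connected, and $\theta=0$ on $K=\hat K\cap L$. Apply Proposition 2 with $R_j=R$ and small $\eta$.

By (ii), $X_u-X$ has small Lipschitz constant on $\mathbb R^m$. So $\operatorname{Re}X_u$ is a bi-Lipschitz homeomorphism of $\mathbb R^m$ fixing each $x_j$. The image of $X_u$ is thus an entire Lipschitz Lagrangian graph, that is, the graph of $\nabla w$ with $w\in C^{1,1}$.

By (i), near $\operatorname{Re}X_u(K)$ the function $w$ is smooth and $\vartheta(D^2w)\in2\pi\mathbb Z$. By (ii) this value is close to the corresponding value of $\theta$, so it is zero. Also by (ii), $|\nabla w-\nabla w_1|=O(|x-x_j|^{\nu-1})$, which gives the expansion.

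Take $V$ to be a small connected smooth neighbourhood of $\operatorname{Re}X_u(\hat K)$. A $C^{1,1}$ function that solves an elliptic equation almost everywhere is a viscosity solution [Li], so $w$ is one on $V$. ∎
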